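\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of Sabidussi's compatibility conjecture\\
with 4 colours by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ulyanov's four-colour form of Sabidussi's
compatibility conjecture. Given an Euler tour of a finite multigraph with
minimum degree at least four, the edges can be coloured with four colours so
that the colour changes at each step of the tour and each colour class is an
even subgraph. We take the colours from the field $\F_4$ and attach a
Hermitian matrix to the tour. The colouring is read off from a nowhere-zero
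vector that lies in the kernel of this matrix once its diagonal is adjusted.
One double count, using only determinants and the size of a vector space,
shows that such a vector exists.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. Each edge consists
of two \emph{half-edges}, and degrees count half-edges. We call a graph
\emph{even} when all its degrees are even, and \emph{Eulerian} when it is also
connected. By a \emph{circuit} we mean a nonempty connected $2$-regular
subgraph. Whenever an Euler tour passes through a vertex, it enters by one
half-edge and leaves by another; these two form a \emph{transition} of the
tour. A partition of the edges into circuits is \emph{compatible} with the
tour if no circuit contains both half-edges of a transition.

Our aim is a simpler proof of the following theorem of Ulyanov
\cite[Theorem~1.1]{Ulyanov}.

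\begin{thm}\label{thm:main}
Suppose that $T=(e_0,\ldots,e_{m-1})$, indexed modulo $m$, is an Euler tour of
a finite Eulerian multigraph $G$ with $\delta(G)\ge4$. Then some colouring
$\chi:E(G)\to\F_2^2$ has both of these properties:
\begin{enumerate}
\item $\chi(e_{i-1})\ne\chi(e_i)$ for all $i$;
\item each of the four colour classes is an even subgraph.
\end{enumerate}
In particular, $E(G)$ has a partition into circuits that is compatible with
$T$.
\end{thm}

The last assertion is Sabidussi's conjecture. Fleischner
\cite{Fleischner} settled the planar case, and Fan and Zhang \cite{FanZhang}
the case of graphs with no $K_5$ minor. Ulyanov's proof of the general case,
which he attributes to GPT 5.6 Pro, appeared in July 2026. It expresses colour
parity through a system of quadratic equations over $\F_2$. It then applies
the Chevalley--Warning theorem to a subsystem for each set of vertices, and
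combines the results by inclusion--exclusion.

We keep Ulyanov's way of describing a colouring by its differences along the
tour, and his three choices of differences at each vertex. The new step is to
work over $\F_4$, where the quadratic system can be replaced by a
\emph{linear} system $Ht=Dt$. Here $H$ is a Hermitian matrix determined by the
tour, and $D$ is a diagonal $0$--$1$ matrix that we are free to choose. One
identity treats the parity of all four colours, and one count of the pairs
$(D,t)$ produces a solution with no zero coordinate
(Lemma~\ref{lem:kernel}). Neither Chevalley--Warning nor inclusion--exclusion
is needed.

The conclusion of Lemma~\ref{lem:kernel} could also be deduced from Ulyanov's
balancing lemma \cite[Lemma~5.1]{Ulyanov}. That lemma is itself a special case
of a parity theorem of Petrov \cite[Theorem~1]{Petrov}, which arose from the
cycle-plus-triangles problem. We use neither result. The facts about Hermitian
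determinants over $\F_4$ behind our count are known; see Brijder and Hoogeboom
\cite[Section~3]{BH}. Binary matrices with a variable diagonal are also a
standard tool for circuit partitions of $4$-regular graphs; see Traldi
\cite{Traldi}. We prove everything that we need from these sources.

\subsection{Statement of AI use}
The argument below was found and written up by Claude, an AI model. Unlike the
result in \cite{Ulyanov}, it has not been checked in a proof assistant.

\section{From colour parity to one sum at each vertex}

Identify $\F_2^2$ with the field $\F_4=\{0,1,\omega,\omega^2\}$, in which
$1+\omega+\omega^2=0$. Conjugation is the automorphism $\bar a=a^2$, whose
fixed points are $0$ and $1$. Put
\[
  N(a)=a\bar a,\qquad \Tr(a)=a+\bar a.
\]
Then $N(a)=1$ for every $a\ne0$. The map $\Tr$ is additive, with
$\Tr(0)=\Tr(1)=0$ and $\Tr(\omega)=1$. Multiplying out gives
\begin{equation}\label{eq:norm}
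  N(a)+N(a+y)=\bar ya+y\bar a+y\bar y=\Tr\bigl(\bar y\,(a+\omega y)\bigr).
\end{equation}
This is the analogue of the complex identity
$|a+y|^2-|a|^2=2\operatorname{Re}\bigl(\bar y\,(a+y/2)\bigr)$, with $\omega$
in the role of $1/2$.

Write $V=V(G)$. For $0\le i<m$, let $v_i$ be the vertex that $T$ visits
between $e_{i-1}$ and $e_i$, and let $I_v=\{i:v_i=v\}$. Each half-edge at $v$
is used in exactly one of these visits, so $|I_v|=\deg(v)/2\ge2$.

\begin{lem}\label{lem:parity}
Give each edge $e_i$ a colour $x_i\in\F_4$, and put $y_i=x_{i-1}+x_i$. If a
vertex $v$ satisfies
\[
  \sum_{i\in I_v}y_i=0
  \qquad\text{and}\qquad
  \sum_{i\in I_v}\bar y_i\,(x_{i-1}+\omega y_i)\in\{0,1\},
\]
then $v$ has even degree in every colour class.
\end{lem}

\begin{proof}
Fix a colour $z$. By \eqref{eq:norm}, the number of half-edges at $v$ with a
colour other than $z$, taken modulo two, is
\[
  \sum_{i\in I_v}\bigl(N(z+x_{i-1})+N(z+x_i)\bigr)
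  =\Tr\Bigl(z\sum_{i\in I_v}\bar y_i
     +\sum_{i\in I_v}\bar y_i\,(x_{i-1}+\omega y_i)\Bigr)=0.
\]
Since $\deg(v)$ is even, the number with colour $z$ is even as well.
\end{proof}

\section{Difference labels and the matrix of the tour}\label{sec:matrix}

Fix nonzero elements $c_0,\ldots,c_{m-1}\in\F_4$ such that
\begin{equation}\label{eq:c}
  \sum_{i\in I_v}c_i=0\qquad(v\in V).
\end{equation}
As $|I_v|\ge2$, we can use $1,\ldots,1$ on $I_v$ when $|I_v|$ is even, and
$1,\ldots,1,\omega,\omega^2$ when it is odd.

Every vector $t\in\F_4^V$ now determines differences and colours
\begin{equation}\label{eq:colours}
  y_i=c_i\,t_{v_i},\qquad x_i=y_0+\cdots+y_i\qquad(0\le i<m).
\end{equation}
By \eqref{eq:c}, the $y_i$ sum to zero over each $I_v$. Hence $x_{m-1}=0$.
With $x_{-1}=x_{m-1}$, we therefore have $y_i=x_{i-1}+x_i$ for all $i$,
including $i=0$.

To express the second sum of Lemma~\ref{lem:parity} in terms of $t$, define a
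$V\times V$ matrix $H$ by
\[
  H_{vu}=\sum_{i\in I_v}\sum_{j\in I_u}\bar c_i\,K_{ij}\,c_j,
  \qquad\text{where}\quad
  K_{ij}=\begin{cases}1,&j<i,\\ \omega,&j=i,\\ 0,&j>i.\end{cases}
\]

\begin{lem}\label{lem:matrix}
The matrix $H$ is Hermitian, that is, $H_{vu}=\overline{H_{uv}}$ for all
$u,v\in V$. Moreover, for all $t\in\F_4^V$ and $v\in V$,
\[
  \sum_{i\in I_v}\bar y_i\,(x_{i-1}+\omega y_i)=\bar t_v\,(Ht)_v.
\]
\end{lem}

\begin{proof}
We have $K_{ij}+\overline{K_{ji}}=1$ for all $i$ and $j$, equal or not. So
\eqref{eq:c} gives
\[
  H_{vu}+\overline{H_{uv}}
  =\Bigl(\sum_{i\in I_v}\bar c_i\Bigr)\Bigl(\sum_{j\in I_u}c_j\Bigr)=0.
\]
Next, $(Ht)_v=\sum_{i\in I_v}\bar c_i\sum_jK_{ij}y_j
=\sum_{i\in I_v}\bar c_i\,(x_{i-1}+\omega y_i)$. Multiplying by $\bar t_v$
gives the formula.
\end{proof}

\section{Counting kernel vectors}

It remains to make every $t_v$ nonzero and every $\bar t_v(Ht)_v$ equal to $0$
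or $1$. This is possible for any Hermitian matrix.

\begin{lem}\label{lem:kernel}
Let $H$ be a Hermitian $V\times V$ matrix over $\F_4$, where $V$ is finite.
There are a diagonal matrix $D$ with entries $d_v\in\{0,1\}$ and a vector
$t\in\F_4^V$ with no zero coordinate such that $Ht=Dt$.
\end{lem}

\begin{proof}
We count all pairs $(D,t)$ with $(H+D)t=0$, where $D$ is a diagonal $0$--$1$
matrix and $t\in\F_4^V$ is arbitrary.

First fix $D$. The number of vectors $t$ is a power of $4$, and it is odd
exactly when $\det(H+D)\ne0$. Since $H+D$ is Hermitian, its determinant equals
its own conjugate and so is $0$ or $1$. Thus the number of pairs, taken modulo
two, is
\[
  \sum_{D}\det(H+D).
\]
As a polynomial in the $d_v$, the determinant is $\prod_{v\in V}d_v$ plus
terms that each omit some variable. Such a term cancels when the omitted
variable is summed over $\{0,1\}$, while the full product contributes $1$.
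Hence the number of pairs is odd.

Now fix a vector $t$ that has a zero coordinate $t_v$. Switching $d_v$ between
$0$ and $1$ does not change $Dt$, so $t$ occurs in an even number of pairs.
Therefore some pair has a vector $t$ with no zero coordinate.
\end{proof}

\section{Assembling the colouring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:kernel} to the Hermitian matrix $H$ of
Section~\ref{sec:matrix}. For the resulting vector $t$, put $\chi(e_i)=x_i$ as
in \eqref{eq:colours}. Then $x_{i-1}+x_i=c_it_{v_i}\ne0$, which is property~1.
At every vertex $v$ we have $\sum_{i\in I_v}y_i=0$ and
\[
  \bar t_v\,(Ht)_v=d_v\,N(t_v)=d_v\in\{0,1\},
\]
so Lemmas~\ref{lem:matrix} and~\ref{lem:parity} give property~2.

Finally, an even graph with an edge contains a circuit, and deleting the edges
of that circuit leaves an even graph. Each colour class therefore splits into
circuits. By property~1, none of these circuits contains two consecutive edges
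of $T$, so together they form a compatible partition of $E(G)$.
\end{proof}

\end{document}
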